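# Spectral Anomaly and the Order of the Superconducting Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metal with spectral anomaly has the spectral function $A(k,\omega)\propto|\omega-\varepsilon_k|^{\alpha-1}$. The gap equation built from it predicts a continuous transition to superconductivity at a critical attraction $\lambda_c$. We test this prediction, without approximation, on a lattice Hamiltonian that has this scaling form in every dimension $d\ge2$. The outcome is governed by the exponent $\gamma$ of the pair operator, which ranges from $0$ to $4\alpha$ while $A$ stays fixed. We prove that $\lambda_c>0$ if and only if $\gamma>0$. For $0<\gamma<2d/3$ the zero temperature transition is of first order and precedes the linear instability, even when the pair susceptibility has no vertex corrections. For small $\gamma$ we obtain the exact gap equation. In two dimensions $\rho\lambda_c\simeq\gamma/(1+e^{-2})$, where $\rho$ is the bare density of states, and the order parameter jumps to $e^{-(4+o(1))/\gamma}$.

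## I. INTRODUCTION

The instability of a Fermi liquid to an arbitrarily weak attraction relies on its quasiparticles, which the normal state of the cuprates does not appear to have. One way to describe such a metal is to replace the pole of the Green's function by a branch point [1], so that
$$A(k,\omega)\propto|\omega-\varepsilon_k|^{\alpha-1},\qquad 0<\alpha<1. \tag{1.1}$$
Balatsky [2] observed that the attraction must then exceed a threshold; see also Sudbø [3]. Yin and Chakravarty [4], who studied (1.1) under the name of spectral anomaly, solved the corresponding gap equation. For $\alpha<1/2$ they found a continuous transition,
$$\Delta\propto(1-\lambda_c/\lambda)^{(1-\alpha)/2\alpha},\qquad \rho\lambda_c\simeq2\alpha\quad(\alpha\to0). \tag{1.2}$$
Their spectral function was postulated, their normal self energy was held fixed in the paired state, and vertex corrections were left open.

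Later work has gone in several directions. She and Zaanen [5] stressed that the pair operator has its own scaling dimension, and based a phenomenological gap equation on it. Pairing thresholds have been obtained for metals coupled to a critical boson, by renormalization group, large-$N$ and Eliashberg methods [6–9]. Pair susceptibilities have been computed for forward scattering [10]. The Hatsugai–Kohmoto model can be solved with a pairing term, and can have a first order thermal transition [11], but its Green's function has poles. For the spectral function (1.1) we know of no treatment of the paired state that goes beyond an assumed gap equation.

Here we take a finite range Hamiltonian that obeys (1.1), add the $s$-wave reduced BCS interaction considered in Ref. [4], and bound the ground state energy from both sides. The model has a pair exponent $\gamma$, which can be set anywhere in $[0,4\alpha]$ without changing $A(k,\omega)$. We prove three statements.

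1. The critical coupling is zero for $\gamma=0$ and positive for every $\gamma>0$.
2. For $0<\gamma<2d/3$ the order parameter jumps at $\lambda_c$, and $\lambda_c$ is strictly smaller than the coupling at which linear response diverges. At $\gamma=2\alpha$ the pair susceptibility is exactly the bubble of two full Green's functions. In that case our result covers the whole range $\alpha<1/2$ of Eq. (1.2), and contradicts its continuous onset.
3. As $\gamma\to0$, the critical coupling, the jump and the gap equation take the universal forms (5.5)–(5.7).

Several ingredients are borrowed. The normal state is solved by a polaron transformation [12], and its bosons form a quantum Lifshitz model [13]. The factorization of an electron into a free fermion and a critical factor appears in Anderson's projected Fermi liquid [14] and in the orthogonal metal of Nandkishore, Metlitski and Senthil [15]. That soft modes can drive a transition first order is a familiar idea [16], and it was found for pairing near a ferromagnetic critical point within Eliashberg theory [17]. A first order transition has recently been proved for the spin-imbalanced BCS functional [18]. What is new here is the solution of the pairing problem for the anomalous metal.

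Section II defines the model and derives its spectral function. Section III contains the two energy bounds. We use them in Sec. IV to determine the threshold and the order of the transition, and in Sec. V to derive the gap equation. Section VI discusses the limits of the results. Three appendices supply the remaining proofs.

## II. SPECTRAL ANOMALY

### A. The model

Consider a periodic hypercubic lattice of $N$ sites in $d\ge2$ dimensions. The hopping $t(x)$ is real, even and of finite range, and its Fourier transform $\varepsilon_k$ includes the chemical potential. We assume only that the Fermi surface $\varepsilon_k=0$ is not empty and that the velocity does not vanish on it. The band density of states at the Fermi level, per site and spin, is $\rho$.

Each site carries two oscillators, $(\phi_x,p_x)$ and $(\phi'_x,p'_x)$. The Hamiltonian is
$$H_0=\sum_{x,y,\sigma}t(x-y)e^{-i(\theta_{x\sigma}-\theta_{y\sigma})}c^\dagger_{x\sigma}c_{y\sigma}+\frac12\sum_x\Big[(p_x+\kappa_cn_x)^2+(p'_x+\kappa_sm_x)^2+\phi_x(\Omega^2\phi)_x+\phi'_x(\Omega^2\phi')_x\Big]. \tag{2.1}$$
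Here $\sigma=\pm1$, $n_x=n_{x\uparrow}+n_{x\downarrow}$, $m_x=n_{x\uparrow}-n_{x\downarrow}$, and $\theta_{x\sigma}=\kappa_c\phi_x+\sigma\kappa_s\phi'_x$. We take $\Omega^2=(-\nabla^2)^d+N^{-2}$, where $\nabla^2$ is the lattice Laplacian and the last term regulates the uniform mode. Thus $\Omega_q\simeq|q|^d$ at small $q$. The couplings are written as
$$\kappa_{c,s}^2=K\alpha_{c,s},\qquad K=2(2\pi)^d/S_d,\qquad\alpha=\alpha_c+\alpha_s,$$
where $S_d$ is the area of the unit sphere in $\mathbb R^d$. Energies are measured from the ground state of $H_0$.

The unitary operator $\exp(i\sum\theta_{x\sigma}n_{x\sigma})$ transforms $H_0$ into $H_f+H_b+H_b'$, which describes free fermions $f$ and two sets of free oscillators. The electron becomes $c^\dagger_{x\sigma}\to e^{i\theta_{x\sigma}}f^\dagger_{x\sigma}$, and the pair operator becomes
$$B^\dagger=\sum_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}\;\to\;\sum_xW_xf^\dagger_{x\uparrow}f^\dagger_{x\downarrow},\qquad W_x=e^{i\kappa\phi_x},\quad\kappa^2=K\gamma,\quad\gamma=4\alpha_c. \tag{2.2}$$

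We write $\int_k=\int d^dk/(2\pi)^d$ for integrals over the Brillouin zone. Positive constants $C$ and $c$ depend only on $d$ and the band, unless stated otherwise.

### B. Spectral function

The imaginary time correlation function of $e^{i\theta}$ is $e^{-\alpha I(x,\tau)}$, where
$$I(x,\tau)=K\int_q\frac{1-e^{-\tau\Omega_q}\cos q\cdot x}{2\Omega_q}. \tag{2.3}$$
It has the spectral representation $\int dS(q,\nu)\,e^{iq\cdot x-\nu\tau}$, with $S$ a probability measure on $\nu\ge0$. Multiplying by the free fermion propagator, we get
$$A(k,\omega)=\int dS(q,\nu)\,\delta\big(\omega-\varepsilon_{k-q}-\nu\,\mathrm{sgn}\,\varepsilon_{k-q}\big). \tag{2.4}$$
This depends on the couplings only through $\alpha$.

We need two properties of $S$. First, differentiation at $\tau=0$ shows that $\int_\nu\nu\,dS=(\alpha K/2)\,d^dq/(2\pi)^d$. Second, the momentum distribution $S(q)$ is bounded by a multiple of $|q|^{\alpha-d}$, and is asymptotic to a positive multiple of it as $q\to0$ (Appendix A).

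Let $0<\alpha<1$ and $k=k_F+\Lambda p$. Integrate $\Lambda^{1-\alpha}A(k,\Lambda\omega)$ against a smooth test function of $\omega$ with compact support. Only momenta with $|\varepsilon_{k-q}|=O(\Lambda)$ contribute. Those with $|q|>R\Lambda$ give $O(R^{\alpha-1})$, by the volume bound (A1) applied to dyadic shells. For $|q|\le R\Lambda$, the first property shows that dropping $\nu$ costs $O(R^d\Lambda^{d-1-\alpha})$, which vanishes with $\Lambda$.

We now let $\Lambda\to0$ and then $R\to\infty$, and integrate $|q|^{\alpha-d}$ over the directions tangent to the Fermi surface. In the sense of distributions,
$$\Lambda^{1-\alpha}A(k_F+\Lambda p,\Lambda\omega)\to\text{const}\times|v_F|^{-\alpha}\,|\omega-v_F\cdot p|^{\alpha-1}. \tag{2.5}$$
This is the spectral function postulated in Ref. [4], including its symmetry about the branch point.

### C. Pair susceptibility

Define the real kernels
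$$g^\pm_\tau(x)=\int_k\theta(\pm\varepsilon_k)e^{-\tau|\varepsilon_k|+ik\cdot x},\qquad Y_\tau=(g^+_\tau)^2+(g^-_\tau)^2 .$$
The static pair susceptibility of $H_0$ is
$$\chi=\int_0^\infty d\tau\,\chi(\tau),\qquad\chi(\tau)=\sum_xY_\tau(x)e^{-\gamma I(x,\tau)}. \tag{2.6}$$
When $\alpha_c=\alpha_s$, so that $\gamma=2\alpha$, the phases $\theta_\uparrow$ and $\theta_\downarrow$ are independent. Then $\chi=\int_{-\infty}^\infty d\tau\sum_xG(x,\tau)^2$, where $G$ is the exact electron Green's function, and there is no vertex correction.

The following estimates are proved in Appendix A. Let $g_\tau$ be the Fourier transform of any function bounded in modulus by $e^{-\tau|\varepsilon_k|}$. For $\tau,R\ge1$,
$$\sum_xY_\tau=\int_ke^{-2\tau|\varepsilon_k|}=\frac\rho\tau+O(\tau^{-2}),\qquad\sum_{|x|\le R}|g_\tau|^2\le\frac{CR}{\tau^2},\qquad\sum_{|x|>R}Y_\tau\le\frac CR. \tag{2.7}$$
Summing over dyadic shells, we obtain for $0<\beta<1$ and $\tau\ge0$
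$$\sum_x(1+|x|)^{-\beta}|g_\tau(x)|^2\le C_\beta(1+\tau)^{-1-\beta}. \tag{2.8}$$

Next, let $I_r$ be the integral (2.3) restricted to $|q|>1/r$, with $1\le r\le\infty$. Let $I^\mu$ be (2.3) with $\Omega$ replaced by $\Omega^\mu=(\Omega^2+\mu^2)^{1/2}$, where $0\le\mu\le1$, and put $\ell=\mu^{-1/d}$. Then
$$I_r(x,\tau)\ge\ln\min(1+|x|,r)-C, \tag{2.9}$$
$$I^\mu\le I,\qquad I^\mu(x,\tau)\le\ln\min(1+|x|+\tau,\ell)+C. \tag{2.10}$$
By (2.8) and (2.9), $\chi(\tau)=O(\tau^{-1-\beta})$ for every $\beta<\min(\gamma,1)$. Hence $\chi$ is finite when $\gamma>0$.

## III. PAIRING INTERACTION

### A. Pair field

The full Hamiltonian is
$$H=H_0-\frac\lambda NB^\dagger B. \tag{3.1}$$
Put $V=B+B^\dagger$, and let $-Nw(h)$ be the ground state energy of $H_0-hV$. The energy gain $w$ is convex and obeys $0\le w(h)\le h$. It therefore has limits along sequences $N\to\infty$, and everything below holds for each such limit.

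We always take $N\to\infty$ first, at fixed $h$ and fixed cutoffs. The fermion kernels then converge in $\ell^2$. The $\tau$ integrals in our bounds carry exponential cutoffs, so they may be replaced by their limits.

The reduced interaction can be decoupled exactly (Appendix B):
$$\lim_{N\to\infty}\frac{E_0(H)}N=\min_{h\ge0}\Big[\frac{h^2}\lambda-w(h)\Big]. \tag{3.2}$$
We define the order parameter $\Delta$ as any limit of $\lambda\langle B^\dagger B\rangle^{1/2}/N$ in ground states of $H$. The energy is concave in $\lambda$. Differentiating (3.2) thus shows that $\Delta$ lies between the smallest and the largest minimizing $h$. Consequently $\Delta=0$ for $\lambda<\lambda_c$ and $\Delta>0$ for $\lambda>\lambda_c$, where
$$\frac1{\lambda_c}=\sup_{h>0}\frac{w(h)}{h^2}. \tag{3.3}$$

The oscillators $\phi'$ decouple from $H_0-hV$, and we drop them. What remains is an interacting problem, because $V$ couples the fermions to $\phi$.

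We use the Nambu spinor $\psi_x=(f_{x\uparrow},f^\dagger_{x\downarrow})$, and write $\hat Z=\psi^\dagger Z\psi$ for a $2N\times2N$ matrix $Z$. Its Hilbert–Schmidt norm is $\|Z\|_2$. The matrix of $H_f$ is $\mathrm{diag}(\varepsilon,-\varepsilon)=E(P_+-P_-)$, where $E=|\varepsilon|$ and $P_\pm$ project on positive and negative energies. Levels with $\varepsilon_k=0$ are treated as having $\varepsilon_k>0$. Then
$$V=\hat{\mathsf W},\qquad\mathsf W=\begin{pmatrix}0&W\\ \bar W&0\end{pmatrix},\qquad M\equiv P_+\mathsf WP_-.$$

Let $\Phi_\mu(\phi)$ be the oscillator ground state for the frequencies $\Omega^\mu$, and let $\mathbb E$ be the average with weight $\Phi_\mu^2$. The excitation energy acts on the coefficient of $\Phi_\mu$ as
$$\mathcal L=\sum_y\Big[-\tfrac12\partial_y^2+(\Omega^\mu\phi)_y\partial_y\Big],\qquad\partial_y=\partial/\partial\phi_y .$$
Its quadratic form is $\frac12\sum_y\mathbb E|\partial_y\,\cdot\,|^2$. A Gaussian integral gives
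$$W^\tau_x\equiv e^{-\tau\mathcal L}W_x=\exp\Big[i\kappa(e^{-\tau\Omega^\mu}\phi)_x-\frac{\kappa^2}N\sum_q\frac{1-e^{-2\tau\Omega^\mu_q}}{4\Omega^\mu_q}\Big]. \tag{3.4}$$
In particular, $|W^\tau_x|\le1$ and $\mathbb E[W^\tau_x\bar W_0]=e^{-\gamma I^\mu(x,\tau)}$. We write $\mathsf W^\tau$ for the corresponding Nambu matrix.

### B. Upper bound on the energy gain

Consider first the fermions at fixed $\phi$. If $\Gamma$ is the one-body density matrix of any state and $Q=\Gamma-P_-$, then $\Gamma^2\le\Gamma$ implies $Q^2\le P_+QP_+-P_-QP_-$ [19]. With $\tilde E=\max(E,\delta)$ and $0<\delta\le1$, it follows that
$$\langle H_f\rangle\ge\mathrm{Tr}\,EQ^2\ge\frac12\sum_{ij}(\tilde E_i+\tilde E_j)|Q_{ij}|^2-C\delta^2N.$$
The last term accounts for the $O(\delta N)$ levels below $\delta$.

Let $Z(\phi)$ be Hermitian with vanishing diagonal Nambu blocks, so that $\langle\hat Z\rangle=\mathrm{Tr}\,ZQ$. Completing the square in each $Q_{ij}$ and averaging over $\phi$, we get
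$$\langle\hat Z\rangle\le\langle H_f\rangle+\frac12\sum_{ij}\frac{\langle|Z_{ij}|^2\rangle}{\tilde E_i+\tilde E_j}+C\delta^2N. \tag{3.5}$$
For $Z=h\mathsf W$ and a translation invariant state, the middle term is
$$h^2N\int_0^\infty d\tau\sum_x\tilde g_\tau(x)^2\langle W_x\bar W_0\rangle,\qquad\tilde g_\tau(x)=\int_ke^{-\tau\max(|\varepsilon_k|,\delta)+ik\cdot x}. \tag{3.6}$$

Next we show that the phases cannot order without paying energy. Set $\mu=0$, and consider a translation invariant state with $\langle H_b\rangle=Ne_b$. Then for every $r\ge1$,
$$|\langle W^\tau_x\bar W_0\rangle|\le e^{-\gamma I_r(x,\tau)}+C(\gamma e_b)^{1/2}r^d. \tag{3.7}$$

To see this, split the modes at $|q|=1/r$. The modes below this value contribute a factor of norm at most one, which commutes with the others. The modes above it contribute their part of the damping factor in (3.4), times $e^{i(b+b^\dagger)}$, where
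$$b=\frac{\kappa}{\sqrt N}\sum_{|q|>1/r}\frac{e^{-\tau\Omega_q+iq\cdot x}-1}{\sqrt{2\Omega_q}}\,b_q$$
and $b_q$ annihilates a quantum of $\phi$. With $v=[b,b^\dagger]$, differentiation of $e^{-(1-t^2)v/2}e^{it(b+b^\dagger)}$ with respect to $t$ gives
$$e^{i(b+b^\dagger)}=e^{-v/2}+i\int_0^1dt\,e^{-(1-t^2)v/2}\big[b^\dagger e^{it(b+b^\dagger)}+e^{it(b+b^\dagger)}b\big].$$
The first term, multiplied by the damping factor, is $e^{-\gamma I_r}$. The second contributes at most $2\langle b^\dagger b\rangle^{1/2}$. Translation invariance makes $\langle b_q^\dagger b_{q'}\rangle$ diagonal, so that
$$\langle b^\dagger b\rangle\le\frac{2\kappa^2}N\sum_{|q|>1/r}\frac{\langle b_q^\dagger b_q\rangle}{\Omega_q}\le C\gamma e_br^{2d}.$$
This proves (3.7).

Now apply (3.5)–(3.7) to a ground state of $H_0-hV$ with definite momentum. For $h\le1$, choose
$$\delta=h,\qquad r^d=\frac1{h(1+L)},\qquad L=\ln\frac1h.$$
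Since $\int d\tau\sum_x\tilde g_\tau^2\le C(1+L)$, the last term of (3.7) contributes at most $Ch(\gamma e_b)^{1/2}\le e_b+C\gamma h^2$ per site. The term $e_b$ is cancelled by the oscillator energy. Using (2.9), we arrive at
$$\frac{w(h)}{h^2}\le e^{C\gamma}\int_0^\infty d\tau\sum_x\frac{\tilde g_\tau(x)^2}{\min(1+|x|,r)^\gamma}+C(1+\gamma). \tag{3.8}$$

### C. Lower bound on the energy gain

We use a trial state in which the oscillators have a mass $\mu>0$ and the fermions follow them. Let
$$X(\phi)=h\int_0^\infty d\tau\,e^{-\delta\tau}e^{-\tau E}P_+\mathsf W^\tau P_-e^{-\tau E}. \tag{3.9}$$
This matrix satisfies
$$EX+XE+\mathcal LX+\delta X=hM,\qquad\|X\|\le\eta\equiv h/\delta. \tag{3.10}$$
The trial state is $\Phi_\mu(\phi)|X\rangle$, where $|X\rangle=(\det J)^{1/2}e^{\hat X}|0\rangle$, $J=(1+X^\dagger X)^{-1}$, and $|0\rangle$ is the Fermi sea.

The state $|X\rangle$ is a normalized Slater determinant. Its density matrix has the blocks $\Gamma_{--}=J$, $\Gamma_{+-}=XJ$ and $\Gamma_{++}=XJX^\dagger$. From $J\le1$ and $1-J\le X^\dagger X$ we obtain
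$$\langle X|H_f|X\rangle\le T\equiv\mathrm{Tr}\,X^\dagger(EX+XE).$$
The blocks $\Gamma_{++}$ and $\Gamma_{--}$ are diagonal in the Nambu index, so they do not contribute to $V$. Therefore
$$-h\langle X|V|X\rangle=-2h\,\mathrm{Re\,Tr}\,M^\dagger XJ\le-2h\,\mathrm{Re\,Tr}\,M^\dagger X+2\eta^2\delta\|X\|_2^2.$$

The oscillator energy is its value in $\Phi_\mu$ plus $\frac12\sum_y\mathbb E\|\partial_y|X\rangle\|^2$. The first part is
$$\sum_q\frac{(\Omega^\mu_q-\Omega_q)^2}{4\Omega^\mu_q}\le\sum_q\frac{\mu^4}{4(\Omega_q^\mu)^3}\le CN\mu^2.$$
For the second part, the component of $\partial_y|X\rangle$ orthogonal to $|X\rangle$ has norm $\|(1-\Gamma)(\partial_yX)J^{1/2}\|_2\le\|\partial_yX\|_2$. The parallel component is $i\,\mathrm{Im\,Tr}\,JX^\dagger\partial_yX$.

The parallel component is controlled by the following bound, valid for any matrix $Z$:
$$\sum_y|\mathrm{Tr}\,Z\partial_yX|^2\le C\gamma\,\frac{h^2}\delta\|Z\|_2^2. \tag{3.11}$$
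Indeed, $\partial_yW^\tau_x=i\kappa(e^{-\tau\Omega^\mu})_{xy}W^\tau_x$, and $e^{-\tau\Omega^\mu}$ is a contraction on $\ell^2$. The trace picks out the on-site elements of $e^{-\tau E}P_-ZP_+e^{-\tau E}$. By the Schwarz inequality and $\int_ke^{-2\tau|\varepsilon_k|}\le C/\tau$, these have $\ell^2$ norm at most $C\tau^{-1/2}\|Z\|_2$. Integration against $h\kappa e^{-\delta\tau}$ gives (3.11).

Taking $Z=JX^\dagger$, we find that the parallel components cost at most $C\gamma\eta^2\delta\|X\|_2^2$. Moreover, (3.10) gives
$$\mathbb E\Big[T+\tfrac12\sum_y\|\partial_yX\|_2^2\Big]=\mathbb E\big[h\,\mathrm{Re\,Tr}\,M^\dagger X-\delta\|X\|_2^2\big].$$
The last term is negative and absorbs both errors of order $\eta^2$, provided $\delta=C_0h$ with $C_0=C(1+\gamma)^{1/2}$ large enough. The trial energy is then at most $CN\mu^2-h\,\mathbb E\,\mathrm{Re\,Tr}\,M^\dagger X$. Evaluating the trace, we obtain
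$$w(h)\ge h^2\int_0^\infty d\tau\,e^{-C_0h\tau}\chi^\mu(\tau)-C\mu^2,\qquad\chi^\mu(\tau)=\sum_xY_\tau(x)e^{-\gamma I^\mu(x,\tau)}. \tag{3.12}$$

## IV. CRITICAL COUPLING

In this section $\gamma$ is fixed, and constants may depend on it.

### A. Existence of the threshold

For $\gamma=0$ we have $W_x=1$, and hence
$$w(h)=\int_k\Big(\sqrt{\varepsilon_k^2+h^2}-|\varepsilon_k|\Big).$$
Equation (3.2) is then BCS theory. The critical coupling vanishes, however large $\alpha$ may be.

For $\gamma>0$, bound the weight in (3.8) by $(1+|x|)^{-\gamma}+r^{-\gamma}$. The first term gives a bounded integral by (2.8). The second gives at most $Cr^{-\gamma}(1+L)$, which is also bounded. Together with $w\le h$, this yields
$$w(h)\le Ch^2\quad\text{for all }h,\qquad\text{so that}\qquad\lambda_c>0. \tag{4.1}$$
Thus two metals with identical spectral functions at every $k$ and $\omega$ can differ on whether a threshold exists. This is an exact instance of the objection raised in Ref. [5].

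The behavior at small $h$ is
$$\lim_{h\to0}\frac{w(h)}{h^2}=\chi. \tag{4.2}$$
The lower bound follows from (3.12) with $\mu=h^2$, because $\chi^\mu(\tau)\ge\chi(\tau)$. The upper bound needs an argument, since the system is gapless and the limit $N\to\infty$ comes first. It is given in Appendix C. The linear instability of the normal state therefore lies at $\lambda=1/\chi$.

### B. Order of the transition

Let $0<\gamma<2d/3$, and define
$$s=\frac{2\gamma}{2d-\gamma}.$$
In this range $s<\min(\gamma,1)$, so we can choose $\beta$ with $s<\beta<\min(\gamma,1)$. In (3.12) take $\mu=h^{1+s/2}$, for which $\ell^{-\gamma}=\mu^2/h^2=h^s$. By (2.7) and (2.10),
$$\chi^\mu(\tau)\ge\chi(\tau),\qquad\chi^\mu(\tau)\ge ch^s/\tau\quad(\tau\ge1),$$
while $\chi(\tau)\le C(1+\tau)^{-1-\beta}$.

We subtract $\chi$ from (3.12) and keep the nonnegative difference $\chi^\mu(\tau)-\chi(\tau)$ only for $h^{-s/\beta}<\tau<1/h$. This gives
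$$\begin{aligned}\frac{w(h)}{h^2}-\chi&\ge e^{-C_0}\int_{h^{-s/\beta}}^{1/h}d\tau\Big[\frac{ch^s}\tau-\frac C{\tau^{1+\beta}}\Big]-\int_0^\infty d\tau\,(1-e^{-C_0h\tau})\chi(\tau)-Ch^s\\&\ge c\,(1-s/\beta)\,h^s\ln\frac1h-Ch^s-Ch^\beta .\end{aligned}$$
For all sufficiently small $h$, therefore,
$$w(h)\ge\chi h^2+c\,h^{2+s}\ln\frac1h. \tag{4.3}$$
The energy (3.2) has no Landau expansion through fourth order, and its leading correction to linear response favors pairing.

The continuous function $w(h)/h^2$ tends to $\chi$ as $h\to0$, exceeds $\chi$ at small $h$, and tends to zero as $h\to\infty$. It thus attains its maximum $1/\lambda_c$ at some $h_*>0$. If $\lambda>\lambda_c$ and $h$ minimizes (3.2), then
$$h^2\Big(\frac1\lambda-\frac1{\lambda_c}\Big)\le\frac{h^2}\lambda-w(h)\le h_*^2\Big(\frac1\lambda-\frac1{\lambda_c}\Big),$$
so that $h\ge h_*$. We conclude that, for $0<\gamma<2d/3$,
$$\boxed{\;0<\lambda_c<\frac1\chi,\qquad\Delta=0\ \text{ for }\lambda<\lambda_c,\qquad\Delta\ge h_*>0\ \text{ for all }\lambda>\lambda_c.\;} \tag{4.4}$$
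The transition is of first order. For $\gamma=2\alpha$ this covers $\alpha<2/3$ in two dimensions, and all $\alpha<1$ in higher dimensions.

The trial state suggests why. Freezing the phases on distances beyond $\ell$ costs an energy $\ell^{-2d}$ per site. It restores the Cooper logarithm, with weight $\ell^{-\gamma}$, between the lengths $\ell$ and $1/h$. In $d\ge2$ the cost is affordable at a length much shorter than $1/h$. A gap equation with a fixed normal self energy omits this feedback.

## V. GAP EQUATION

### A. Energy at weak anomaly

For small $\gamma$ the two bounds of Sec. III agree to leading order at every $h\le1$. Let $0<\gamma\le1/2$; constants are again independent of $\gamma$. Define
$$u=\frac\gamma d\ln\frac1h,\qquad F(u)=1-e^{-u}+(d-1)\,u\,e^{-u}. \tag{5.1}$$

Consider first (3.8). For $\tau\ge1$ and $t=\min(\tau,r)$,
$$\min(1+|x|,r)^{-\gamma}\le t^{-\gamma}+\gamma\int_1^tdR\,\theta(R-|x|)R^{-1-\gamma}.$$
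By (2.7), the second term contributes at most $C\gamma\tau^{-1-\gamma}$, whose integral is bounded. The ranges $\tau<1$ and $\tau>1/h$ also give bounded contributions to the first term. With $u'=\gamma\ln r$, the integral in (3.8) is therefore at most
$$\rho\,\frac{1-r^{-\gamma}}\gamma+\rho\,r^{-\gamma}\ln\frac1{hr}+C=\frac\rho\gamma\Big[F(u')+d(u-u')e^{-u'}\Big]+C. \tag{5.2}$$
Here $u-u'=(\gamma/d)\ln(1+L)\le\gamma[\ln(1/\gamma)+\ln(1+du)]$, and $u'\ge u/2-1$. Since $|F'(u)|\le C(1+u)e^{-u}$, the bracket equals $F(u)+O(\gamma\ln(1/\gamma))$, uniformly in $u$. The prefactor $e^{C\gamma}$ changes the result by a bounded amount.

Now consider (3.12) with $\mu=h$, so that $\ell^{-\gamma}=e^{-u}$. By (2.7), $\sum_xY_\tau(x)\ln(2+|x|/\tau)\le C/\tau$. We use (2.10) and
$$(1+|x|+\tau)^{-\gamma}\ge\tau^{-\gamma}\big[1-\gamma\ln(2+|x|/\tau)\big].$$
The result is
$$e^{C\gamma}\chi^\mu(\tau)\ge\begin{cases}\tau^{-\gamma}\big(\rho/\tau-C\gamma/\tau-C/\tau^2\big),&1\le\tau\le\ell,\\ \ell^{-\gamma}\big(\rho/\tau-C/\tau^2\big),&\tau>\ell.\end{cases} \tag{5.3}$$
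If $C_0h\ell\le1$, integration against $e^{-C_0h\tau}$ gives at least
$$\rho\,\frac{1-\ell^{-\gamma}}\gamma+\rho\,\ell^{-\gamma}\ln\frac1{h\ell}-C=\frac\rho\gamma F(u)-C.$$
Otherwise $h$ is bounded below, so $F(u)/\gamma\le L$ is bounded and $w\ge0$ suffices.

Combining the two bounds, we have for all $0<h\le1$
$$-C\le\frac{w(h)}{h^2}-\frac\rho\gamma F(u)\le C\ln\frac1\gamma. \tag{5.4}$$
Fields $h>1$ play no role below, because $w/h^2\le1$ there.

### B. Critical coupling and order parameter

The function $F$ rises from zero to its maximum
$$F_*=1+(d-1)e^{-d/(d-1)}$$
at $u_*=d/(d-1)$, and then decreases to $1$. Letting $h\to0$ in (5.4) gives $\chi=\rho/\gamma+O(\ln(1/\gamma))$. Taking the supremum instead gives
$$\boxed{\;\rho\lambda_c=\frac{\gamma}{1+(d-1)e^{-d/(d-1)}}\Big[1+O\Big(\gamma\ln\frac1\gamma\Big)\Big].\;} \tag{5.5}$$
As $\lambda$ decreases to $\lambda_c$, the minimizers of (3.2) approach maximizers of $w/h^2$. By (5.4), these have $u\to u_*$ as $\gamma\to0$. The jump of the order parameter is therefore
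$$\Delta(\lambda_c+0)=\exp\Big[-\frac1\gamma\Big(\frac{d^2}{d-1}+o(1)\Big)\Big]. \tag{5.6}$$

Finally, let $\gamma\to0$ with $\bar\lambda=\rho\lambda/\gamma>1/F_*$ fixed. The function to be minimized is
$$\frac\rho\gamma\,e^{-2du/\gamma}\Big[\frac1{\bar\lambda}-F(u)+o(1)\Big].$$
Let $u_0$ be the smallest root of $F(u)=1/\bar\lambda$, and let $\epsilon>0$ be small. The bracket is positive for $u\le u_0-\epsilon$, and is negative and bounded away from zero at $u_0+\epsilon$. For $u\ge u_0+2\epsilon$ it is bounded, while the prefactor is exponentially smaller than at $u_0+\epsilon$. All minimizers thus have $u\to u_0$. The exact gap equation in this limit is
$$\boxed{\;\frac\gamma{\rho\lambda}=1-e^{-u}+(d-1)\,u\,e^{-u},\qquad u=\frac\gamma d\ln\frac1\Delta<\frac d{d-1}.\;} \tag{5.7}$$
It depends on the band only through $\rho$. For large $\bar\lambda$ it reduces to the BCS law $\ln(1/\Delta)=1/\rho\lambda$.

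In the same limit, with $\gamma=2\alpha$, Eq. (1.2) reads $\gamma/\rho\lambda=1-\Delta^\gamma$. This is (5.7) with $d$ formally set equal to one. The results compare as follows.

| | $\rho\lambda_c/\gamma$ | $\Delta(\lambda_c+0)$ |
|---|---|---|
| Gap equation of Ref. [4] | $1$ | $0$ |
| Exact, $d=2$ | $1/(1+e^{-2})\approx0.881$ | $e^{-(4+o(1))/\gamma}$ |
| Exact, $d=3$ | $1/(1+2e^{-3/2})\approx0.691$ | $e^{-(9/2+o(1))/\gamma}$ |

## VI. CONCLUSIONS

We have treated the pairing of a metal with spectral anomaly without neglecting vertex corrections or the change of the self energy. The threshold of Refs. [2–4] exists precisely when the pair operator is itself anomalous. The continuous onset does not survive for $0<\gamma<2d/3$. Knowledge of the exact spectral function and of the exact normal state pair susceptibility is not enough to fix the transition through the usual gap equation. Even as the anomaly vanishes, the linear criterion misses $\lambda_c$ by the factor $F_*$.

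The results have definite limits. They concern zero temperature and $s$-wave pairing. The model is tuned to criticality, since the oscillators have no lower order gradient terms, and we do not claim that every metal obeying (1.1) has a first order transition. The reduced form of the interaction is essential: a contact attraction $-U\sum n_{x\uparrow}n_{x\downarrow}$ commutes with the polaron transformation and acts on the undressed Fermi sea. For $\gamma\ge2d/3$ we have proved the threshold but have not determined the order of the transition.

We have also not treated the interlayer pair tunneling of Ref. [4]. Its mean field theory holds the normal self energy fixed in the same way, and it would be useful to examine it with bounds of the present kind.

## APPENDIX A: CORRELATION FUNCTIONS

**Fermions.** Near the Fermi surface $\varepsilon$ can be used as a local coordinate. The density of states is thus smooth near zero, which gives the first estimate in (2.7). For the same reason, in any ball of radius $r$,
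$$\mathrm{vol}\{k:|\varepsilon_k|\le t\}\le Cr^{d-1}t. \tag{A1}$$

For the second estimate, let $\zeta(x)=C\prod_j[\sin(x_j/R)/(x_j/R)]^2$, with $C$ chosen so that $\zeta\ge1$ for $|x|\le R$. Its Fourier transform is supported in $|q_j|\le2/R$ and is bounded by $CR^d$. By (A1),
$$\sum_x\zeta|g_\tau|^2\le CR^d\int_ke^{-\tau|\varepsilon_k|}\int_{|k'-k|\le C/R}e^{-\tau|\varepsilon_{k'}|}\le CR^d\cdot\frac1\tau\cdot\frac{R^{1-d}}\tau.$$

For the third, the functions $\theta(\pm\varepsilon_k)e^{-\tau|\varepsilon_k|}$ are bounded by one and have total variation bounded uniformly in $\tau$. Parseval's identity then gives $\sum_x|e^{iq\cdot x}-1|^2Y_\tau(x)\le C|q|$. Averaging over $|q_j|\le1/R$ proves the claim.

**Oscillators.** The choice of $K$ ensures that $K\int_{|q|>1/R}(2\Omega_q)^{-1}=\ln R+O(1)$ for $R\ge1$. Consider
$$\Theta_R=\int_{|q|>1/R}\frac{e^{-\tau\Omega^\mu_q}}{\Omega^\mu_q}\cos q\cdot x .$$
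The amplitude is bounded by $C|q|^{-d}$ and its gradient by $C|q|^{-d-1}$, uniformly in $\tau$ and $\mu$. One integration by parts gives $|\Theta_R|\le C$ for $|x|\ge R$. Because the cosine is positive for $|q||x|<1$, we also have $\Theta_R\ge-C$ for all $x$.

The integrand of (2.3) is nonnegative. Restricting it to $|q|>1/\min(|x|,r)$ proves (2.9); the case $x=0$ is trivial.

The inequality $I^\mu\le I$ follows from
$$\frac{1-e^{-\tau\Omega}\cos q\cdot x}{2\Omega}=\int\frac{d\nu}{2\pi}\,\frac{1-\cos\nu\tau\cos q\cdot x}{\nu^2+\Omega^2}.$$
For the rest of (2.10), the region $|q|>1/R$ contributes at most $\ln R+C$. The region $|q|<1/R$ contributes $O(1)$ for either of two choices of $R$. For $R=1+|x|+\tau$, bound the numerator by $\tau\Omega^\mu_q+(q\cdot x)^2/2$. For $R=\ell$, use $\Omega^\mu_q\ge\ell^{-d}$.

**The function $S(q)$.** Away from $q=0$, $1/\Omega_q$ is smooth. Near zero it equals $|q|^{-d}[1+O(q^2)]$, and this expansion can be differentiated. Hence $I(x,0)=\ln|x|+\text{const}+o(1)$, and its $j$th lattice differences are $O(|x|^{-j})$. Those of $e^{-\alpha I(x,0)}$ are then $O(|x|^{-\alpha-j})$.

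After summation by parts, a smooth dyadic shell $|x|\sim2^m$ contributes $O\big(2^{m(d-\alpha)}(1+2^m|q|)^{-d}\big)$ to $S(q)$. Summing over $m$ gives $S(q)=O(|q|^{\alpha-d})$. By dominated convergence, the limit of $\Lambda^{d-\alpha}S(\Lambda q)$ is proportional to the continuum Fourier transform of $|x|^{-\alpha}$, which is a positive multiple of $|q|^{\alpha-d}$.

## APPENDIX B: PAIR FIELD

Equation (3.2) is an instance of the approximating Hamiltonian method [20]. Since our $H_0$ is unbounded, we give a direct proof. The upper bound on $E_0(H)$ follows from $(B^\dagger-Nh/\lambda)(B-Nh/\lambda)\ge0$.

For the lower bound, work with the original form (2.1), and write $B=N(A_1+iA_2)$. The Hermitian operators $A_j$ are averages of bounded on-site operators, and $\|[A_1,A_2]\|\le C/N$. Define
$$G_j(z)=(2N/\pi)^{1/4}e^{-N(A_j-z)^2}.$$
For any operator $O$, $\int dz\,G_jOG_j$ is the average of $e^{itA_j}Oe^{-itA_j}$ over a Gaussian $t$ of variance $N$.

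The operator $e^{itA_j}$ is a product of on-site fermion unitaries, each within $|t|/N$ of the identity. Conjugation by it changes $A_1$ and $A_2$ by $O(|t|/N)$. It changes $H$ by at most a multiple of $(|t|/N)\sum_x(1+|p_x|)$. In a ground state $\Psi$ of $H$ we have $\sum_x\langle p_x^2\rangle=O(N)$.

The vectors $\Psi_z=G_2(z_2)G_1(z_1)\Psi$ therefore satisfy $\int d^2z\,\|\Psi_z\|^2=1$ and
$$\int d^2z\,\langle\Psi_z|H|\Psi_z\rangle=E_0(H)+O(\sqrt N),\qquad\int d^2z\,\|(A_j-z_j)\Psi_z\|^2=O(1/N).$$
With $z=z_1+iz_2$,
$$H=\big[H_0-\lambda(\bar zB+zB^\dagger)+\lambda N|z|^2\big]-\lambda N\sum_j(A_j-z_j)^2+O(1).$$
A charge rotation removes the phase of $z$. The bracket is then at least $N[h^2/\lambda-w(h)]$ with $h=\lambda|z|$. Taking expectations in $\Psi_z$ and integrating over $z$ proves (3.2).

## APPENDIX C: LINEAR RESPONSE

We show that $\limsup_{h\to0}w/h^2\le\chi$ for $\gamma>0$. Constants may depend on $\gamma$, and $\mu=0$ throughout.

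Let $\Phi_0\Psi$ be a ground state of $H_0-hV$ with definite momentum. We have $\langle H_0-hV\rangle\le0$, and $\langle H_0-2hV\rangle\ge-Ch^2N$ by (4.1). Hence
$$\langle H_0\rangle\le Ch^2N. \tag{C1}$$
With $r=h^{-1/2d}$, Eq. (3.7) becomes
$$|\langle W^\tau_x\bar W_0\rangle|\le e^{-\gamma I_r(x,\tau)}+Ch^{1/2}. \tag{C2}$$

Fix a small energy $a$. Let $\Pi$ project on $E>a$, and let $V_a$ be the second quantization of $\Pi\mathsf W\Pi$. A superscript $a$ on a kernel means that its momentum integral is restricted to $|\varepsilon_k|>a$.

For any kernel $g_\tau$ of the type in (2.7), $\sum_x|g_\tau-g^a_\tau|^2\le Ca$. Combining this with (2.8) and the Schwarz inequality gives, for $\beta<\min(\gamma,1)$,
$$\int d\tau\sum_x\frac{|g_\tau^2-(g^a_\tau)^2|}{(1+|x|)^\gamma}\le C\int d\tau\,\frac{\min\big(a,(1+\tau)^{-1-\beta}\big)^{1/2}}{(1+\tau)^{(1+\beta)/2}}\equiv o_a. \tag{C3}$$
By dominated convergence, $o_a\to0$ as $a\to0$.

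**Low energy modes.** Apply (3.5) with $\delta=h^2$ and $Z=(h/t)(\mathsf W-\Pi\mathsf W\Pi)$, where $0<t<1$. In (3.6), $\tilde g_\tau^2$ is then replaced by $\tilde g_\tau^2-(\tilde g^a_\tau)^2$.

By (C2) and (2.9), $|\langle W_x\bar W_0\rangle|$ is at most $C(1+|x|)^{-\gamma}$ plus a term that vanishes as a power of $h$. That term multiplies only $O(\ln(1/h))$. Using (C1) and (C3), we get
$$\limsup_{h\to0}\frac{\langle V-V_a\rangle}{hN}\le C\Big(t+\frac{o_a}t\Big). \tag{C4}$$

**High energy modes.** Let $X$ now be (3.9) with $\delta=0$ and $\mathsf W^\tau$ replaced by $\Pi\mathsf W^\tau\Pi$. Then
$$EX+XE+\mathcal LX=hM_a,\qquad M_a=\Pi M\Pi,\qquad\|X\|\le h/2a.$$
Let $\xi_j$ be the annihilators of particles and holes, so that $H_f=\sum_jE_j\xi_j^\dagger\xi_j$, and put $\hat X_y=\partial_y\hat X$. We start from
$$0\le\sum_jE_j\big\|(\xi_j-[\xi_j,\hat X])\Psi\big\|^2+\frac12\sum_y\big\|(\partial_y-\hat X_y)\Psi\big\|^2, \tag{C5}$$
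where the norms include the Gaussian average.

The expansion of (C5) uses four facts:

- $\sum_jE_j\xi_j^\dagger[\xi_j,\hat X]$ is the second quantization of $EX+XE$.
- $[\xi_j,\hat X]$ is linear in creation operators, so $\sum_jE_j\|[\xi_j,\hat X]\Psi\|^2\le\langle T\rangle$, with $T$ as in Sec. III C.
- For an operator $O(\phi)$, integration by parts gives $2\langle\mathcal LO\rangle=\sum_y\big[(\partial_y\Psi,(\partial_yO)\Psi)+(\Psi,(\partial_yO)\partial_y\Psi)\big]$.
- $[\hat X_y^\dagger,\hat X_y]\le\|\partial_yX\|_2^2$.

With $\mathcal Z^2=\sum_y\|\hat X_y^\dagger\Psi\|^2$, they turn (C5) into
$$2h\,\mathrm{Re}\langle\hat M_a\rangle\le\langle H_0\rangle+\Big\langle T+\frac12\sum_y\|\partial_yX\|_2^2\Big\rangle+\mathcal Z\,(2\langle H_b\rangle)^{1/2}+\frac12\mathcal Z^2. \tag{C6}$$

Let $\mathcal N\le H_f/a$ count the particles and holes with $E>a$. The operator $\hat X_y^\dagger$ is an integral over $\tau$ of $h\kappa\sum_x(e^{-\tau\Omega})_{xy}$ times two terms. Each term is a factor of modulus at most one times a product of two annihilators attached to $x$. One annihilator has norm at most $e^{-a\tau}$. The other, acting on $\Psi$, has squared norms that sum over $x$ to at most $e^{-2a\tau}\langle\mathcal N\rangle$. Since $e^{-\tau\Omega}$ is a contraction,
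$$\mathcal Z\le(h\kappa/a)\langle\mathcal N\rangle^{1/2}.$$
By (C1), the last two terms of (C6) are at most $C_ah^3N$.

The difference $V_a-\hat M_a-\hat M_a^\dagger$ only scatters particles and holes, and is bounded by $\mathcal N$. Its contribution to $h\langle V_a\rangle$ is also at most $C_ah^3N$.

For the remaining term of (C6), the equation for $X$ gives
$$T+\frac12\sum_y\|\partial_yX\|_2^2=h\,\mathrm{Re\,Tr}\,M^\dagger X-\frac12\mathcal L\|X\|_2^2.$$
The argument for (3.11), now with the cutoff $a$, yields $\sum_y(\partial_y\|X\|_2^2)^2\le C_ah^2\|X\|_2^2\le C_ah^4N$. Integration by parts then gives
$$|\langle\mathcal L\|X\|_2^2\rangle|\le C_ah^2(N\langle H_b\rangle)^{1/2}\le C_ah^3N.$$
Collecting these estimates, we find
$$\frac{\langle hV_a-H_0\rangle}{h^2N}\le\int_0^\infty d\tau\sum_xY^a_\tau(x)\,\mathrm{Re}\langle W^\tau_x\bar W_0\rangle+C_ah. \tag{C7}$$

The kernel $Y^a_\tau$ is nonnegative and integrable. By (C2) and dominated convergence, the upper limit of the right side as $h\to0$ is at most $\int d\tau\sum_xY^a_\tau e^{-\gamma I}$. By (C3), this is at most $\chi+Co_a$. Adding (C4),
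$$\limsup_{h\to0}\frac{w(h)}{h^2}\le\chi+C\Big(t+\frac{o_a}t\Big).$$
Letting $a\to0$ and then $t\to0$ completes the proof of (4.2).
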